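# Exact criteria for the elastic anomaly of a Kondo ion in a crystalline field

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The dip in the shear elastic constants of Ce compounds is analyzed without the mean field approximation, for a single ion in the Kondo limit at its physical degeneracy $N$. Starting from the known ground state energy and the local Fermi liquid relation, we obtain the $T^2$ term of every shear susceptibility for an arbitrary crystalline field. For every Kramers level scheme with $N\ge4$, heating from $T=0$ increases the population difference between the ground level and each excited level. Every Van Vleck susceptibility of the ground level therefore has a maximum at a nonzero temperature, whereas it decreases monotonically for a free ion. For a cubic Ce ion, $c_{44}$ has a dip for every value of the $\Gamma_7$–$\Gamma_8$ splitting. The constant $(c_{11}-c_{12})/2$ softens on heating below a unique critical splitting and hardens above it. The peak found for CeTe in mean field theory survives in the exact single site solution, but the splitting of the $\Gamma_8$ quartet supplies at most $1/21$ of the $T^2$ term of $c_{44}$.

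## 1. INTRODUCTION

The shear elastic constants of Ce compounds are sensitive to the crystalline field levels of the 4f shell. In CeTe, a $\Gamma_8$ quartet lies about $\Delta=30$ K above the $\Gamma_7$ doublet, and minima of $(c_{11}-c_{12})/2$ and $c_{44}$ near 15 K have been reported [1,2]. Harigaya and Gehring [2,3] explained them with the slave boson mean field theory of the Anderson lattice. They let the strain split the quartet, found a peak in the susceptibility for one parameter set, and used this one function for both constants. They conjectured that the peak survives beyond mean field theory, pointing to the magnetic susceptibility of the exactly solved single site model.

That exact peak was obtained without a crystalline field, and it requires $N>3$ [4]. With crystalline fields, the Bethe ansatz [5] has been solved numerically for the specific heat and magnetic susceptibility of selected level schemes, most extensively by Desgranges [6]. Level occupations of particular compounds have been computed in the noncrossing approximation [7,8]. The closest analytic work is that of Bazhanov, Lukyanov and Tsvelik (BLT) [9]. They found the ground state energy for arbitrary levels, but their thermal corrections are explicit only in the first few orders of the weak field expansion. We know of no earlier result which decides whether a strain susceptibility has a peak at general splitting.

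The purpose of this paper is to give such results for the single site model. Result A is a sign rule valid for all Kramers level schemes. Result B determines the sign of the $T^2$ term for every shear coupling of a cubic Ce ion and every splitting. Both rest on two published inputs, stated in Section 3, and involve no further approximation.

Section 2 defines the model and decomposes the strain susceptibility. Section 3 gives the low temperature solution and Result A. Section 4 treats the elastic constants and Result B. Section 5 contains the summary and the limitations.

## 2. FORMALISM

We take $N$ f-states with crystalline field energies $h_l$, coupled to a uniform strain $\varepsilon$ through a Hermitian matrix $O$:

$$
H=\sum_{{\bf k},l}\xi_{\bf k}c^\dagger_{{\bf k}l}c_{{\bf k}l}
+\sum_i\sum_{l,l'}(h_l\delta_{ll'}+\varepsilon O_{ll'})f^\dagger_{il}f_{il'}+H'. \tag{1}
$$

In the lattice of Ref. 2, $H'$ is the $l$-independent hybridization with the infinite-$U$ constraint. In the Kondo limit of a single site, $H'$ is the Coqblin–Schrieffer exchange $J\sum c^\dagger_{{\bf k}l}c_{{\bf k}'l'}f^\dagger_{l'}f_l$, with one f-electron and a wide band. This section applies to both models.

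Let $F$ be the free energy per ion and $\chi_O=-\partial^2F/\partial\varepsilon^2$ at $\varepsilon=0$. As in Ref. 2, the elastic constant is $c/c_0=1/(1+g\chi_O)$ with $g>0$. We use only that $c/c_0$ decreases with $\chi_O$. We say that there is a *dip* if $\chi_O(T)$ has a maximum at some $T>0$ which exceeds $\chi_O(0)$.

A static susceptibility is at most the equal time fluctuation divided by $T$, so $\chi_O\le\|O\|^2/T$ for a single site. Hence, if

$$
\chi_O(T)=\chi_O(0)+\kappa_OT^2+o(T^2),\qquad \chi_O(0)>0,\quad \kappa_O>0, \tag{2}
$$

there is a dip, located below $T=\|O\|^2/\chi_O(0)$.

Let $P_\alpha$ project on the level of energy $h_\alpha$, and let $n_\alpha=\partial F/\partial h_l$ be the occupation of one state $l$ of that level. A shear is a time reversal even perturbation with ${\rm Tr}\,P_\alpha O=0$ for all $\alpha$. For a shear,

$$
\chi_O=\sum_{\alpha,\beta}{\rm Tr}(P_\alpha OP_\beta O)\,\chi_{\alpha\beta},
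\qquad
\chi_{\alpha\beta}=\frac{n_\alpha-n_\beta}{h_\beta-h_\alpha}. \tag{3}
$$

Here $\chi_{\alpha\alpha}$ is the limit of the same quotient when two states of the level $\alpha$ are slightly split. This is the usual sum of Curie and Van Vleck terms [10], but it holds with the interacting occupations.

To see this, note that a common unitary rotation of the f- and c-electrons leaves the first and last terms of Eq. (1) unchanged. Thus $F$ is a symmetric function of the eigenvalues of $h+\varepsilon O$. The second order shifts of the level $\alpha$ add up to

$$
\varepsilon^2\sum_{\beta\ne\alpha}\frac{{\rm Tr}(P_\alpha OP_\beta O)}{h_\alpha-h_\beta}.
$$

Multiplied by $n_\alpha$ and summed over $\alpha$, they give the terms with $\alpha\ne\beta$. The first order shifts add up to zero within each level, and their squares add up to $\varepsilon^2{\rm Tr}(P_\alpha OP_\alpha O)$. By permutation symmetry, the Hessian of $F$ acts on such shifts as the number $-\chi_{\alpha\alpha}$. This gives the remaining terms. For a Kramers doublet, $P_\alpha OP_\alpha=0$.

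For a cubic Ce ion, put $\Delta=h_8-h_7$. Equation (3) becomes

$$
\chi_O=A\chi_{88}+B\chi_{78},\qquad A={\rm Tr}(P_8OP_8O),\quad B=2\,{\rm Tr}(P_7OP_8O). \tag{4}
$$

The states are

- $\Gamma_7$: $\sqrt{1/6}\,|\pm\frac52\rangle-\sqrt{5/6}\,|\mp\frac32\rangle$;
- $\Gamma_8$: $\sqrt{5/6}\,|\pm\frac52\rangle+\sqrt{1/6}\,|\mp\frac32\rangle$ and $|\pm\frac12\rangle$.

They give the following weights.

| Mode | $O$ | $A$ | $B$ | $A:B$ |
|---|---|---|---|---|
| $(c_{11}-c_{12})/2$ | $3J_z^2-J^2$ | 256 | 80 | $16:5$ |
| $c_{44}$ | $(J_xJ_y+J_yJ_x)/2$ | $4/3$ | $80/3$ | $1:20$ |
| Coupling of Ref. 2 | $\Gamma_8$ splitting only | 4 | 0 | $1:0$ |

The two measured constants are thus different combinations of two functions, of which Ref. 2 retains one.

## 3. SOLUTION

From now on we treat the single site model. For $\tau>0$, let $p=p(h;\tau)$ be the unique root of

$$
\prod_{l=1}^N(p+h_l)=\tau^N,\qquad p+h_l>0\ \text{ for all } l. \tag{5}
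$$

This is the slave boson mean field equation at $T=0$ in the Kondo limit. For $\sum_lh_l=0$ and large $\tau$, its root has a convergent expansion

$$
p=\tau+\frac1N\sum_{k\ge1}I_k(h)\,\tau^{-k}.
$$

The polynomial $I_k$ is homogeneous of degree $k+1$ and vanishes when $N$ divides $k$. We use two known results.

**(I) Ground state energy [9].** For $\sum_lh_l=0$, the energy is the analytic continuation to all real $h$ of

$$
E={\rm const}+\frac{T_K}{N}\sum_{k\ge1,\ N\nmid k}2^{k+1}k^{k/N}\,\Gamma(1/N)^k\,\Gamma(-k/N)\sin\frac{\pi k}{N}\;I_k\!\left(\frac{h}{2\pi T_K}\right). \tag{6}
$$

Here $T_K$ is normalized so that the specific heat coefficient at $h=0$ is $\pi(N-1)/(3T_K)$.

**(II) Local Fermi liquid relation [11,12].** The free energy has the expansion

$$
F=E-\tfrac12\gamma T^2+o(T^2),\qquad \gamma=-\frac{\pi^2}{3}\sum_l\frac{\partial^2E}{\partial h_l^2}, \tag{7}
$$

which may be differentiated with respect to the levels.

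The two inputs can be checked against each other. Equation (7) amounts to adding $\frac1{24}\nabla^2I_k$ to $I_k$, in the variables $h/2\pi T$. Let $G_j$ be the elementary symmetric polynomials of the traceless levels. For $k=1,\dots,4$ the added terms are

$$
\frac{N-1}{24},\qquad 0,\qquad -\frac{N-3}{8N}G_2,\qquad -\frac{N-4}{3N}G_3 .
$$

These are the $T^2$ corrections which BLT obtained from the conserved charges.

### The energy as an average

We first put Eq. (6) in a form from which signs can be read. This step only rewrites the BLT result. Define

$$
T_0=\frac{\pi T_K}{(Ne)^{1/N}\Gamma(1/N)},\qquad m(x)=\frac{x^xe^{-x}}{\Gamma(1+x)} .
$$

By the reflection formula, Eq. (6) reads

$$
E={\rm const}-\frac1N\sum_km(k/N)\,I_k(h)\,T_0^{-k}.
$$

Hankel's integral gives $m(x)=(2\pi i)^{-1}\int e^{x(z-1-\ln z)}dz/z$. Take the classical steepest descent path $z=\theta\cot\theta+i\theta$, $|\theta|<\pi$. The exponent is real and even in $\theta$, and the real part of $dz/z$ is odd. Therefore

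$$
m(x)=\frac1\pi\int_0^\pi e^{-xu(\theta)}d\theta,\qquad
u(\theta)=1-\theta\cot\theta+\ln\frac{\theta}{\sin\theta}. \tag{8}
$$

The series $u=\sum_{k\ge1}(2+1/k)\zeta(2k)(\theta/\pi)^{2k}$ shows that $u$ is increasing and convex, and runs from $0$ to $\infty$.

Write $\langle\cdots\rangle$ for the uniform average over $0<\theta<\pi$, taken with $\tau=T_0e^{u(\theta)/N}$. Then $\langle\tau^{-k}\rangle=m(k/N)T_0^{-k}$, and

$$
E={\rm const}-\langle p-\tau\rangle . \tag{9}
$$

Near any real $h$, the function $p-\tau$ is analytic and bounded on a complex neighbourhood, uniformly in $\tau\ge T_0$. For large $\tau$ this follows from the series, and for bounded $\tau$ from the implicit function theorem. Hence Eq. (9) is the continuation required in (I), and it may be differentiated under the average. It also holds for $\sum_lh_l\ne0$, since both sides respond equally to a common shift of the levels.

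### The $T^2$ term

Define

$$
S_k=\sum_l(p+h_l)^{-k},\qquad S=S_1,\qquad \nu_l=\frac1{S(p+h_l)},\qquad \sigma_k=\sum_l\nu_l^k .
$$

The $\nu_l$ are positive, add up to one, and are largest for the ground level. Equation (5) gives

$$
\frac{\partial p}{\partial h_l}=-\nu_l,\qquad
\frac{\partial S_k}{\partial h_l}=-kS^{k+1}(\nu_l^{k+1}-\sigma_{k+1}\nu_l), \tag{10}
$$

and so $\partial^2p/\partial h_l^2=S(\nu_l^2-2\nu_l^3+\sigma_2\nu_l^2)$. By Eq. (7),

$$
\gamma=\frac{\pi^2}{3}\langle G\rangle,\qquad G=\frac{S_2}{S}-\frac{2S_3}{S^2}+\frac{S_2^2}{S^3}.
$$

A further use of Eq. (10) gives $\partial G/\partial h_l=-S^2\phi(\nu_l)$, where

$$
\begin{aligned}
\phi(\nu)&=K_1\nu-K_2\nu^2+2(1+2\sigma_2)\nu^3-6\nu^4,\\
K_1&=\sigma_2^2+3\sigma_2^3-8\sigma_2\sigma_3-2\sigma_3+6\sigma_4,\\
K_2&=\sigma_2+3\sigma_2^2-4\sigma_3 .
\end{aligned}\tag{11}
$$

Thus

$$
n_l=\langle\nu_l\rangle+\frac{\pi^2T^2}{6}\langle S^2\phi(\nu_l)\rangle+o(T^2).
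$$

Since $\nu_\alpha-\nu_\beta=S\nu_\alpha\nu_\beta(h_\beta-h_\alpha)$, we obtain

$$
\chi_{\alpha\beta}(T)=\langle S\nu_\alpha\nu_\beta\rangle+\frac{\pi^2T^2}{6}\,\big\langle S^3\nu_\alpha\nu_\beta\,w(\nu_\alpha,\nu_\beta)\big\rangle+o(T^2). \tag{12}
$$

Here $w(a,b)=[\phi(a)-\phi(b)]/(a-b)$, that is,

$$
w(a,b)=K_1-K_2(a+b)+2(1+2\sigma_2)(a^2+ab+b^2)-6(a+b)(a^2+b^2). \tag{13}
$$

For equal levels, $w=3(N-3)/N^3$, which recovers the condition $N>3$ of Ref. 4. The sign can also be fixed when the levels are split.

**Result A.** *Let $N\ge4$, and let the levels be arbitrary apart from Kramers degeneracy. Let $0$ denote the ground level. For every excited level $\beta$, the $T^2$ coefficient of $\chi_{0\beta}$, and hence of $n_0-n_\beta$, is strictly positive. The same holds for $\chi_{00}$ if the ground level is at least fourfold.*

By Eq. (12), it suffices to show that $w(a,b)>0$ for each $\theta$. Here $a=\max_l\nu_l$ belongs to a ground Kramers pair, and $b$ belongs to any other pair. Thus

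$$
0<b\le a,\qquad a+b\le\tfrac12 .
$$

Put $d_k=\sum_l\nu_l(a-\nu_l)^k$. Then

$$
\sigma_2=a-d_1,\qquad \sigma_3=a^2-2ad_1+d_2,\qquad \sigma_4=a^3-3a^2d_1+3ad_2-d_3,
$$

and consequently

$$
\begin{aligned}
K_1&=a^3-a^2+(2a-3a^2)d_1+(1-7a)d_1^2+(10a-2)d_2+8d_1d_2-3d_1^3-6d_3,\\
K_2&=a-a^2-(1-2a)d_1+3d_1^2-4d_2 .
\end{aligned}
$$

Substitution in Eq. (13) gives

$$
\begin{aligned}
w={}&w_0+(3a+b-9a^2-6ab-4b^2)\,d_1+(1-10a-3b)\,d_1^2-3d_1^3\\
&+Yd_2+6(ad_2-d_3),
\end{aligned}\tag{14}
$$

with

$$
w_0=ab(1-a)+2b^2(1-a-3b),\qquad Y=8a+4b+8d_1-2 .
$$

Since $a+3b\le2(a+b)\le1$, we have $w_0\ge ab(1-a)>0$. Since $0\le a-\nu_l\le a$, we have $d_3\le ad_2$ and $d_2\le ad_1$. The last term of Eq. (14) is therefore nonnegative and may be dropped. If $d_1=0$, then $w=w_0>0$, so we assume $d_1>0$.

*Case $Y\le0$.* Using $Yd_2\ge Yad_1$, we find

$$
w\ge w_0+d_1\big[a(1-a-2b)+b(1-4b)+d_1(1-2a-3b-3d_1)\big].
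$$

The first two terms in the bracket are nonnegative because $a+b\le\frac12$ and $b\le\frac14$. So is the third, because $Y\le0$ gives $2a+3b+3d_1\le4a+2b+4d_1\le1$. Hence $w>0$.

*Case $Y>0$.* The states outside the chosen ground pair have total weight $1-2a$. Write $d_1=(1-2a)\lambda$, so that $\lambda$ is the weighted mean of $a-\nu_l$ over these states. They come in pairs, so each has $\nu_l\le\frac12-a$. Together with the Cauchy–Schwarz inequality, this gives

$$
2a-\tfrac12\le\lambda\le a,\qquad d_2\ge(1-2a)\lambda^2 .
$$

Equation (14) now yields

$$
w\ge d_1f+b\big[a(1-a)-d_1(6a+4b-1)\big]+d_1b\lambda(1+6a), \tag{15}
$$

where

$$
f=3a(1-3a)+(20a^2-4a-1)\lambda+(1-2a)(5+6a)\lambda^2 .
$$

The square bracket in Eq. (15) is clearly positive if $6a+4b\le1$. Otherwise we use $d_1\le a(1-2a)$.

- For $a\le\frac14$, the bound $b\le a$ makes the bracket at least $a(2-5a)(1-4a)\ge0$.
- For $a\ge\frac14$, the bound $b\le\frac12-a$ makes it at least $a^2(4a-1)\ge0$.

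It remains to show that $f>0$. For $a\le\frac14$, the coefficient of $\lambda$ in $f$ is negative, and $0<\lambda\le a$ gives

$$
f\ge a(2-5a)(1-4a)+(1-2a)(5+6a)\lambda^2>0 .
$$

For $a\ge\frac14$, put $\ell=2a-\frac12$, so that $0\le\ell\le\lambda\le\frac12$. We have the identity

$$
f=\Big(\tfrac3{16}-\tfrac32\lambda+\tfrac{13}4\lambda^2\Big)+(\lambda-\ell)\Big(\tfrac34+3\ell-5\ell\lambda\Big)+3\ell^2\Big(\tfrac14-\lambda^2\Big).
$$

The first quadratic has discriminant $-3/16$ and is positive. The other two terms are nonnegative. This proves Result A.

The sign is opposite to that of a free ion. There $n_0-n_\beta=(1-e^{-(h_\beta-h_0)/T})/Z$, where $Z=\sum_le^{-(h_l-h_0)/T}$, and this decreases at every temperature. The reversal has a simple meaning. Equation (7) gives $n_l(T)-n_l(0)\simeq-\frac12T^2\,\partial\gamma/\partial h_l$. Result A therefore says that widening the gap from the ground level to any excited level increases $\gamma$. A warm Kondo ion gains entropy by reducing the admixture of its excited states.

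## 4. ELASTIC ANOMALY IN LOW TEMPERATURES

Equations (2), (3) and (12), together with Result A, show that **every nonzero shear without matrix elements among the excited states has a dip**, whatever the splittings and the Kondo temperature.

For example, take a tetragonal Ce ion whose ground doublet is $|\pm\frac12\rangle$. The operators $J_x^2-J_y^2$ and $J_xJ_y+J_yJ_x$ change $J_z$ by two. For $j=5/2$, each of their matrix elements involves $|\pm\frac12\rangle$. Both $(c_{11}-c_{12})/2$ and $c_{44}$'s in-plane counterpart $c_{66}$ then have a dip, for all tetragonal fields with this ground doublet.

The cubic ion with $\Delta>0$ needs more work, since the strain also acts within the excited quartet. With $h_7=0$, Eq. (5) reads $p(p+\Delta)^2=\tau^3$, and Eq. (12) gives

$$
\chi_{88}(0)=\Big\langle\frac{p}{2(p+\Delta)(3p+\Delta)}\Big\rangle,\qquad
\chi_{78}(0)=\Big\langle\frac1{2(3p+\Delta)}\Big\rangle . \tag{16}
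$$

The mean field value in Eq. (7) of Ref. 2 is $4\chi_{88}(0)$ with the average omitted and $p=T_K(\Delta)$. (The equation for $T_K(\Delta)$ is printed there with one power of $T_K(\Delta)$ too many.)

**Result B.** *Let $\kappa$ be the $T^2$ coefficient of $A\chi_{88}+B\chi_{78}$, where $A,B\ge0$ are not both zero.*

1. *If $\Delta\le0$, then $\kappa>0$.*
2. *If $A\le3B$, then $\kappa>0$ for every $\Delta$.*
3. *If $A>3B$, there is a unique $\Delta_c>0$ such that $\kappa>0$ for $\Delta<\Delta_c$ and $\kappa<0$ for $\Delta>\Delta_c$.*

Part 1 follows from Result A, because the ground level is then at least fourfold. For $\Delta>0$, write $\nu_7=(1+2s)/6$ and $\nu_8=(1-s)/6$ with $0<s<1$. The relations $S\Delta=1/\nu_8-1/\nu_7$ and $\tau^{-3}=S^3\nu_7\nu_8^2$ give

$$
x\equiv\Big(\frac\Delta\tau\Big)^3=\frac{27s^3}{(1-s)(1+2s)^2}, \tag{17}
$$

which increases from $0$ to $\infty$. The moments are

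$$
\sigma_2=\frac{1+2s^2}{6},\qquad \sigma_3=\frac{1+6s^2+2s^3}{36},\qquad \sigma_4=\frac{1+12s^2+8s^3+6s^4}{216},
$$

so that

$$
216K_1=-5-22s^2+8s^3-32s^5+24s^6,\qquad 36K_2=5-8s^3+12s^4 .
$$

Equation (13) then gives

$$
\begin{aligned}
Q_{88}&\equiv216\,w(\nu_8,\nu_8)=9-14s-22s^2-16s^4-8s^5+24s^6,\\
Q_{78}&\equiv216\,\frac{\nu_7}{\nu_8}\,w(\nu_7,\nu_8)=9+34s+26s^2+44s^4+16s^5-48s^6 .
\end{aligned}\tag{18}
$$

With $Q=AQ_{88}+BQ_{78}$, Eq. (12) becomes

$$
\kappa=\frac{\pi^2}{216\,\Delta^3}\langle\psi(x)\rangle,\qquad \psi=\frac{27s^3\,Q(s)}{(1-s)(1+2s)^3}. \tag{19}
$$

In this average $x=x_0e^{-u/2}$, with $x_0=(\Delta/T_0)^3$.

Put $R=Q_{78}+3Q_{88}$. On $0\le s\le1$ we have $Q_{78}\ge9$ and

$$
\begin{aligned}
-Q_{88}'&=14+44s+64s^3+40s^4-144s^5>0,\\
-R'/4&=2+20s+4s^3+10s^4-36s^5\ge0 .
\end{aligned}
$$

In each of these three inequalities, the single negative term is dominated by the positive terms of lower degree. Since $R(1)=0$, the polynomial $R$ is positive for $0\le s<1$. If $A\le3B$, then $Q=\frac A3R+(B-\frac A3)Q_{78}>0$. This proves part 2.

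For part 3 we first need the behavior at large $\Delta$. Since $Q(1)=-27(A-3B)$, there is a polynomial $L$ with

$$
Q+9(A-3B)(1+2s)=(1-s)L(s).
$$

Using $\langle x\rangle=m(\frac12)x_0$ and $m(\frac12)=\sqrt{2/(\pi e)}$, we obtain

$$
\langle\psi\rangle=\Big\langle\Big(\frac{3s}{1+2s}\Big)^3L(s)\Big\rangle-9\sqrt{\frac2{\pi e}}\,(A-3B)\,x_0 . \tag{20}
$$

The first term is bounded. Hence, for all $A$ and $B$,

$$
\lim_{\Delta\to\infty}\kappa=\frac{\pi^2}{24}\sqrt{\frac2{\pi e}}\;\frac{3B-A}{T_0^3}. \tag{21}
$$

Now let $A>3B$. Then $Q=(A-3B)Q_{88}+BR$ decreases strictly from $9(A+B)$ to a negative value. It has one zero, which corresponds to some $x=x_c$. For $x_0\le x_c$, the integrand of Eq. (19) is positive for all $\theta>0$, so $\kappa>0$.

For $x>x_c$, the function $-\psi$ is a product of positive increasing functions. The density $\rho(u)=1/[\pi u'(\theta)]$ of $u$ is decreasing, because $u(\theta)$ is convex. Put $v=2\ln x_0$ and $v_c=2\ln x_c$. For $v>v_c$,

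$$
\langle\psi\rangle=\int_{-\infty}^{v_c}\rho(v-v')\,\psi(e^{v'/2})\,dv'-\int_0^{v-v_c}\rho(u)\,\big|\psi(e^{(v-u)/2})\big|\,du .
$$

The first integral decreases with $v$, and the second increases strictly. By Eq. (21), their difference is eventually negative. It therefore vanishes exactly once, which proves part 3.

### The three couplings

The critical splitting can be bracketed by hand. A lower bound is $T_0x(s)^{1/3}$ for any $s$ with $Q(s)>0$. An upper bound follows from Eq. (20), since $3s/(1+2s)\le1$.

For $(A,B)=(16,5)$, we have $Q(5/6)>0$ and $x(5/6)>13>2.3^3$. Also

$$
L=198+162s-60s^2-60s^3-96s^4-144s^5 .
$$

This is concave, and its tangent at $s=\frac12$ gives $L\le264$. Equation (20) is then negative for $x_0\ge61$.

For $(A,B)=(1,0)$, we have $Q(3/8)>0$ and $x(3/8)>0.74>0.9^3$. Also $L=18+22s-16s^4-24s^5$, and the same tangent argument gives $L\le30.5$. Equation (20) is then negative for $x_0\ge7.1$.

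We arrive at the following criteria.

| Mode | Softening on heating from $T=0$, and hence a dip |
|---|---|
| $c_{44}$ | for every $\Delta$ |
| $(c_{11}-c_{12})/2$ | for $\Delta<\Delta_c$, where $2.3\,T_0<\Delta_c<4\,T_0$ |
| Coupling of Ref. 2 | for $\Delta<\Delta_c$, where $0.9\,T_0<\Delta_c<2\,T_0$ |

Above $\Delta_c$, the last two constants initially harden on heating.

### Comparison with the theory of CeTe

Reference 2 has $\Delta=30$ K and $p\simeq40$ K, so that $\tau\simeq58$ K. Its f-occupation is about $0.95$, close to the Kondo limit. Identifying $T_0$ with this $\tau$ gives $\Delta/T_0\simeq0.52$. Matching instead the susceptibilities at $\Delta=0$ gives $T_0=m(1/6)\tau\simeq0.68\tau$ and $\Delta/T_0\simeq0.76$. Both values are below $0.9$. At these parameters, the exact single site solution has a dip for the coupling of Ref. 2 and for both physical modes.

The origin of the dip in $c_{44}$ is different from the one proposed in Ref. 2. For $\Delta>0$ we have $Q_{88}\le9\le Q_{78}$. The splitting of the quartet therefore supplies at most $1/21$ of $\kappa$ in this mode, and its contribution is negative for $\Delta>2T_0$. The softening comes from the Van Vleck term, that is, from the initial decrease of the $\Gamma_8$ population on heating.

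This is a Kondo effect. For a free ion with $\Delta>0$ and $B>0$,

$$
\frac{\chi_O(T)}{\chi_O(0)}-1=\frac{(A\Delta/T-3B)\,e^{-\Delta/T}}{B\,(1+2e^{-\Delta/T})}. \tag{22}
$$

For $c_{44}$ this is positive only when $T<\Delta/60$, and it never exceeds $e^{-60}$. With the Kondo coupling, the softening is a power law, whose coefficient tends to the nonzero value (21) however large the splitting is.

## 5. SUMMARY AND DISCUSSION

We have obtained the $T^2$ term of the shear susceptibilities of a Kondo ion in an arbitrary crystalline field. For all Kramers schemes with $N\ge4$, each Van Vleck susceptibility of the ground level rises on heating and passes through a maximum. This extends the known peak of the degenerate model to split levels.

For cubic Ce, the rule $A\le3B$ separates the shears which always soften from those whose $T^2$ term changes sign once. The $c_{44}$ mode belongs to the first class, and $(c_{11}-c_{12})/2$ lies narrowly in the second. With a $\Gamma_8$ ground state, both have a dip. The conjecture of Harigaya and Gehring is thereby confirmed for a single site at $N=6$.

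The results have four limitations.

1. They take (I) and (II) as given. These are established by the methods of integrable field theory and Fermi liquid theory, and we have not rederived them from the Hamiltonian.
2. Equations (3) and (4) hold for the lattice of Ref. 2, but Results A and B concern one ion with integer valence and SU($N$) symmetric exchange. Coherence, intersite interactions and magnetic order are not included.
3. We have established the existence of the dip and an upper bound on its temperature. We have not calculated its position or depth, and we have not fitted the data.
4. For $\Delta>\Delta_c$, the negative $\kappa$ does not exclude a dip at a higher temperature. Equation (22) gives one for $(c_{11}-c_{12})/2$ in the free ion limit. We expect that the dip persists and is preceded by a small hump, but we have not proved this.

Result A can be tested without an elastic measurement. In a dilute noncubic Kondo alloy, the population difference between the ground doublet and each excited level should first grow on heating. Linear dichroism and quadrupole splitting measurements [7,8] probe these populations.

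**REFERENCES**

[1] H. Matsui, T. Goto, A. Tamaki, T. Fujimura, T. Suzuki, and T. Kasuya, J. Magn. Magn. Mater. **76/77**, 321 (1988).

[2] K. Harigaya and G. A. Gehring, *Theory of an elastic anomaly in the heavy fermion system CeTe*, arXiv:cond-mat/9309041.

[3] K. Harigaya and G. A. Gehring, J. Phys.: Condens. Matter **5**, 5277 (1993); arXiv:cond-mat/9307058.

[4] V. T. Rajan, Phys. Rev. Lett. **51**, 308 (1983).

[5] A. M. Tsvelick and P. B. Wiegmann, Adv. Phys. **32**, 453 (1983); P. Schlottmann, Phys. Rep. **181**, 1 (1989).

[6] H.-U. Desgranges, arXiv:1309.3749; arXiv:1504.07216; arXiv:1806.04177.

[7] V. Zevin, G. Zwicknagl, and P. Fulde, Phys. Rev. Lett. **60**, 2331 (1988).

[8] D. S. Christovam *et al.*, *Spectroscopic evidence of Kondo-induced quasi-quartet in CeRh$_2$As$_2$*, arXiv:2308.10663.

[9] V. V. Bazhanov, S. L. Lukyanov, and A. M. Tsvelik, Phys. Rev. B **68**, 094427 (2003); arXiv:cond-mat/0305237.

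[10] B. Lüthi, *Physical Acoustics in the Solid State* (Springer, Berlin, 2005).

[11] K. Yamada, Prog. Theor. Phys. **54**, 316 (1975); A. Yoshimori, Prog. Theor. Phys. **55**, 67 (1976).

[12] Y. Teratani, R. Sakano, and A. Oguri, *Fermi liquid theory for nonlinear transport through a multilevel Anderson impurity*, arXiv:2001.08348.
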